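\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Free surfaces with bounded velocity]{Free surface singularities with bounded velocity are self-intersections: optimal regularity for ideal MHD with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the three-dimensional free boundary incompressible ideal MHD and Euler equations with surface tension, we prove that a closed free surface stays uniformly $C^{1,1/2}$ as long as the velocity, the magnetic field and the arc-chord constant stay bounded. No derivative of the fields is assumed to be controlled, and no symmetry, smallness or graph structure is required. Hence a corner, a cone, a cusp or a pinching neck can form only through self-intersection or through blow-up of the fields themselves. The curvature stays bounded if, in addition, the velocity stays in $C^{1/2+\e}$ and the magnetic field in $C^\e$. We also obtain a criterion of Serrin type for the surface, and we show that Lipschitz free boundaries of weak solutions gain $3/2$ derivatives over the velocity, which is optimal. The proofs rest on time averaging, on the classification of embedded minimal surfaces, and on a Harnack-type estimate for the pressure.
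\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A bounded body $\Omega_t\subset\R^3$ of inviscid, perfectly conducting fluid moves under surface tension according to
\begin{equation}\label{e:mhd}
\begin{cases}
\mathcal D_tv+\nabla p=H\cdot\nabla H,\quad \mathcal D_tH=H\cdot\nabla v,&\text{in }\Omega_t,\\
\dive v=\dive H=0,&\text{in }\Omega_t,\\
H\cdot\nu=0,\quad p=\kappa,\quad v\cdot\nu=V_{\Gamma_t},&\text{on }\Gamma_t=\partial\Omega_t.
\end{cases}
\end{equation}
Here $\mathcal D_t=\partial_t+v\cdot\nabla$, and $v,H,p$ are the velocity, the magnetic field and the total pressure. The surface $\Gamma_t$ has outer normal $\nu$, normal velocity $V_{\Gamma_t}$ and mean curvature $\kappa=\dive_\Gamma\nu$. The case $H=0$ is the free boundary Euler system. A solution is \emph{classical} if $\Gamma_t$ is a $C^2$ family of closed embedded surfaces and $v,H,p$ are $C^1$ up to the boundary. Such a solution conserves the energy $\frac12\int_{\Omega_t}(|v|^2+|H|^2)+|\Gamma_t|$.

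Hao and Yang \cite{HY} showed that a finite-time breakdown of \eqref{e:mhd} involves self-intersection, loss of regularity of the surface, blow-up of the normal velocity in $H^4$, or blow-up of $(\nabla v,\nabla H)$ in $H^3$. They end by discussing how the first two scenarios are related, with a pinching dumbbell as the model case. We prove that, without self-intersection, the surface cannot lose $C^1$ regularity unless $v$ or $H$ becomes unbounded. We also give a H\"older condition on the fields that rules out curvature blow-up.

\subsection{The scaling and the local Weber number}
System \eqref{e:mhd} is invariant under
\begin{equation}\label{e:scale}
(v,H)\mapsto r^{1/2}(v,H)(x_0+rx,\,t_0+r^{3/2}t),\qquad \Omega_t\mapsto r^{-1}(\Omega_{t_0+r^{3/2}t}-x_0).
\end{equation}
We call this \emph{rescaling by $r$ at $z_0=(x_0,t_0)$}. Extend $v,H$ by zero outside the fluid. Let $Q_r(z_0)=B_r(x_0)\times(t_0-r^{3/2},t_0]$ and $Q_r=Q_r(0,0)$. The invariant quantity
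\[
\W(z_0,r)=r^{-7/2}\iint_{Q_r(z_0)}\big(|v|^2+|H|^2\big)\,dx\,dt
\]
compares the kinetic and magnetic energies with the surface energy at scale $r$. By H\"older's inequality, for $q_1,q_2\in[2,\infty]$,
\begin{equation}\label{e:gamma}
\W(z_0,r)\le C\|(v,H)\|^2_{L^{q_1}_tL^{q_2}_x}\,r^{2\gamma},\qquad \gamma=\frac12-\frac3{2q_1}-\frac3{q_2}.
\end{equation}

\subsubsection*{The principle of time averaging}
When $\W$ is small, the surface hardly moves at scale $r$ during the time $r^{3/2}$. The acceleration may be large, but its time average is small. The averaged momentum equation then says that the mean curvature is nearly constant, and a dispersive problem becomes an elliptic one.

\subsection{Geometry of the free boundary and weak solutions}
Let $\Omega$ be an open set lying on one side of a properly embedded $C^1$ surface $\Gamma=\partial\Omega$. Its \emph{regularity radius} is
\[
\rho(x)=\sup\big\{r:\ |\nu(y)-\nu(x)|\le\tfrac1{10}\ \text{for all }y\in\Gamma\cap B_r(x)\big\},\qquad \rho(\Omega)=\inf_{x\in\Gamma}\rho(x).
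\]
For $\Omega_t$ we write $\rho(x,t)$. With $d_\Gamma$ the intrinsic distance, the \emph{arc-chord constant} is
\[
\K(\Gamma)=\sup_{x\neq y\in\Gamma}\frac{d_\Gamma(x,y)}{|x-y|}.
\]
As in the study of splash singularities \cite{CCFGG}, \emph{self-intersection} at time $T$ means that $\K(\Gamma_t)$ is unbounded as $t\to T$. A bound on $\K$ allows corners, cones, thin cusps and thin necks.

We say that $\Omega$ satisfies the \emph{$(\theta,r_0)$ cone condition} if each $x\in\Gamma$ is the starting point of two $1$-Lipschitz curves $c_\pm:[0,r_0)\to\R^3$ with $B_{\theta s}(c_+(s))\subset\Omega$ and $B_{\theta s}(c_-(s))\cap\Omega=\emptyset$. This is a scale-invariant relaxation of the interior and exterior ball condition. It allows Lipschitz boundaries and conical necks.

Write $x=(x',x_3)$, let $D_r$ denote discs in $\R^2$, and put $S=v\otimes v-H\otimes H$. Let $B$ be a ball, $I$ an interval and $L\ge1$. A \emph{Lipschitz weak solution} in $B\times I$ consists of a continuous function $\eta$ on $\R^2\times I$ with $|\nabla\eta|\le L$ and of fields $v,H\in L^2(B\times I)$ vanishing for $x_3>\eta$, such that
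\begin{align}
\iint(\chi\,\partial_t\psi+v\cdot\nabla\psi)\,dx\,dt&=0,\label{e:K}\\
\iint(v\cdot\partial_t\varphi+S:\nabla\varphi)\,dx\,dt&=\iint_{\Gamma_t}\dive_\Gamma\varphi\,dS\,dt.\label{e:M}
\end{align}
Here $\chi$ is the indicator function of $\{x_3<\eta\}$ and $\Gamma_t$ is the graph of $\eta(\cdot,t)$. The test functions $\psi,\varphi$ are smooth with compact support in the interior of $B\times I$, and $\dive\varphi=0$. A classical solution is of this type wherever the fluid is the region below such a graph. We impose neither the induction equation nor an energy inequality on weak solutions.

\subsection{Main results}
For non-integer $s$, $C^s$ is the usual H\"older space, so $C^{3/2}=C^{1,1/2}$. The surfaces $\Gamma_t$ are \emph{uniformly $C^s$} if, in balls of a fixed radius centered on $\Gamma_t$, the fluid is the region below a graph with uniformly bounded $C^s$ norm.

\begin{theorem}\label{t:1}
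Let $(v,H,\Omega_t)$ be a classical solution of \eqref{e:mhd} on $[0,T)$, $T<\infty$, with connected free boundary. Assume that
\begin{equation}\label{e:ass}
\sup_{0\le t<T}\big(\|v\|_{L^\infty(\Omega_t)}+\|H\|_{L^\infty(\Omega_t)}+\K(\Gamma_t)\big)<\infty.
\end{equation}
\begin{enumerate}
\item The surfaces $\Gamma_t$, $T/2\le t<T$, are uniformly $C^{3/2}$. As $t\to T$ they converge in $C^1$ to an embedded $C^{3/2}$ surface.
\item Let $\alpha\in(0,1]$, $\alpha\ne\frac12$. Suppose that $v$ is bounded in $C^{0,\alpha}(\Omega_t)$ and, when $\alpha>\frac12$, that $H$ is bounded in $C^{\alpha-1/2}(\Omega_t)$. Then these surfaces are uniformly $C^{3/2+\alpha}$. In particular, their curvature is bounded if $\alpha>\frac12$.
\end{enumerate}
\end{theorem}

Let $\mathcal R(\Omega_t)$ be the radius of the uniform interior and exterior ball condition. The theorem classifies the ways in which it can vanish.

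\begin{corollary}\label{c:2}
For a classical solution with connected free boundary, suppose $\liminf_{t\to T}\mathcal R(\Omega_t)=0$ with $T<\infty$. Then at least one of the following occurs.
\begin{enumerate}
\item The free boundary self-intersects at time $T$.
\item The velocity or the magnetic field is unbounded.
\item The surface stays uniformly $C^{3/2}$, its curvature is unbounded, and $\|v\|_{C^{0,1/2+\e}}+\|H\|_{C^\e}$ is unbounded for every $\e\in(0,\frac12]$.
\end{enumerate}
\end{corollary}

Under the cone condition the fields may be unbounded, and the estimate is independent of the initial data.

\begin{theorem}\label{t:3}
Let a classical solution on $[0,T)$ satisfy the $(\theta,r_0)$ cone condition at all times, and let $\Gamma_t$ have total genus $g$. Assume that
\[
\|(v,H)\|_{L^{q_1}_tL^{q_2}_x}\le M,\qquad q_1,q_2\in[1,\infty],\qquad \frac3{q_1}+\frac6{q_2}<1.
\]
Let $\gamma$ be as in \eqref{e:gamma} and put $d(t)=\min\{t^{2/3},r_0,M^{-1/\gamma}\}$. Then, for $0<t<T$ and $x,y\in\Gamma_t$,
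\[
\rho(\Omega_t)\ge c\,d(t),\qquad |\nu(x)-\nu(y)|\le C\big(|x-y|/d(t)\big)^\gamma,
\]
where $c,C>0$ depend only on $\theta$, $g$ and $\gamma$.
\end{theorem}

Both theorems depend on a local result. For $z=(x,t)$ with $x\in\Gamma_t$, define the flatness
\[
\mathfrak f(z,r)=r^{-1}\inf_{\ell\text{ affine}}\|\eta(\cdot,t)-\ell\|_{L^\infty(D_r(x'))}.
\]

\begin{theorem}\label{t:4}
Let $(\eta,v,H)$ be a Lipschitz weak solution in $Q_1$, and let $z_0=(x_0,t_0)\in Q_{1/2}$ with $x_0\in\Gamma_{t_0}$.
\begin{enumerate}
\item Let $0<\gamma\le\frac12$. If $\W(z,r)\le\Lambda^2r^{2\gamma}$ whenever $Q_r(z)\subset Q_1$, then
\begin{equation}\label{e:local}
\|\nabla\eta(\cdot,t_0)\|_{C^\gamma(D_c(x_0'))}\le C,
\end{equation}
where $c,C>0$ depend only on $L,\Lambda,\gamma$.
\item Let $\alpha\in(0,1]$, $\alpha\neq\frac12$. Suppose that $\|v\|_{C^{0,\alpha}}+\|H\|_{L^\infty}\le\Lambda$ in the fluid at all times, and also $\|H\|_{C^{\alpha-1/2}}\le\Lambda$ when $\alpha>\frac12$. Then \eqref{e:local} holds with $\gamma=\frac12+\alpha$.
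\item With no further assumption,
\[
\liminf_{r\to0}\W(z_0,r)\ge c(L)\Big(\liminf_{r\to0}\mathfrak f(z_0,r)\Big)^{80}.
\]
Thus, at a corner or conical point, the $L^\infty_tL^6_x$ norm of $(v,H)$ on $Q_r(z_0)$ stays away from zero as $r\to0$.
\end{enumerate}
\end{theorem}

The exponent in part (2) is optimal; see Section \ref{s:disc}. These results concern the surface. They do not assert that the solution continues past $T$, since its derivatives may still blow up.

\subsection{History and background}
For the local theory with surface tension we refer to \cite{SZ} for the Euler equations and to \cite{GLZ} for MHD. Blow-up criteria were proved by Julin and La Manna \cite{JL}, Luo and Zhou \cite{LZ}, Hao and Yang \cite{HY}, Hao, Luo and Yang \cite{HLY}, and Luo and Yang \cite{LY}. Each of them requires a bound on the surface in $C^{1,\alpha}$ or better, together with bounds on derivatives of the velocity. For instance, \cite{LY} requires the height function in $H^{5/2}$, the normal velocity in $H^2$, $\nabla v,\nabla H\in L^\infty$ and $\nabla^2H\in L^2$. Corners and cusps on an embedded surface are listed in \cite{HLY} as possible scenarios.

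Self-intersection does occur \cite{CCFGG,CS,LY}. Keller and Miksis \cite{KM} introduced flows that are self-similar under \eqref{e:scale}, and such a flow describes the pinch-off of a drop in the computations of Day, Hinch and Lister \cite{DHL}. Carballeira et al.\ \cite{CCGGP} recently constructed self-similar planar capillary waves that form a corner, with velocity of size $(T-t)^{-1/3}$ at the tip. On the other hand, periodic Euler flows can blow up with bounded velocity \cite{ABC}. It is therefore natural to ask what happens to a free surface when only the size of the fields is controlled.

C\'ordoba and Fefferman \cite{CF} used incompressibility to exclude the uniform collapse of a tube in a flow with bounded velocity. That argument does not exclude pinching at a point. For steady capillary waves, ellipticity is known to improve the regularity of the surface \cite{KLM,AM}. We know of no earlier time-dependent result of the kind proved here, even for $H=0$.

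\subsection{Novelties and structure of the paper}
There are three main ingredients.
\begin{enumerate}[label=\alph*)]
\item Averaging in time does not commute with the nonlinear curvature operator. We overcome this by testing the momentum equation with a divergence-free extension of the moving surface itself. This is a localized virial estimate; global virial identities for water waves appear in \cite{AZ}. It lets us use the classical comparison method of elliptic regularity \cite{Giu}, in the spirit of Allard-type theorems such as \cite{BV}.
\item With subcritical fields, the smallest geometric scale is modelled on a static surface of constant mean curvature. We use point selection as in \cite{Wh,PQS}, and we exclude minimal limits by the theorem of Meeks, P\'erez and Ros \cite{MPR}.
\item Cylinders and Delaunay surfaces are static solutions with finite arc-chord constant, so no Liouville theorem can exclude them. We average over a much longer time and show that the pressure in such a thin structure is nearly constant over distances \emph{independent of its thickness}. A maximum principle then gives a contradiction.
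\end{enumerate}
Sections \ref{s:kin}--\ref{s:local} prove Theorem \ref{t:4}. Section \ref{s:lim} studies blow-up limits, and Section \ref{s:p} contains the pressure estimate. The remaining theorems are proved in Section \ref{s:main} and discussed in Section \ref{s:disc}.

\section{Formulas for the motion of the free boundary}\label{s:kin}
In Sections \ref{s:kin} and \ref{s:vir}, implicit constants depend only on $L$. Fix a radial function $0\le k\in C_c^\infty(D_1)$ with integral one, and write $k_r=r^{-2}k(\cdot/r)$. Fix $0\le\xi\in C_c^\infty(-1,0)$ with integral one. Fix $\zeta\in C_c^\infty(-3,3)$ with $\zeta=1$ on $[-2,2]$. Put
\[
F(P)=\frac P{\sqrt{1+|P|^2}},\qquad \mathbf N=(-\nabla\eta,1).
\]
If $\varphi=f(x',t)e_3$ near $\Gamma_t$, then $\dive_\Gamma\varphi=-\nu_3\,\nu'\cdot\nabla f$, and therefore
\begin{equation}\label{e:surf}
\int_{\Gamma_t}\dive_\Gamma\varphi\,dS=\int F(\nabla\eta)\cdot\nabla f\,dx'.
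\end{equation}

\begin{lemma}\label{l:kin}
Consider a Lipschitz weak solution in $B\times I$. Let $\Theta$ be Lipschitz and vanish outside $D_r(y')$. Suppose that $E_t=B_{5Lr}(y',\eta(y',t))\subset B$ for $t$ in an interval $J\subset I$. Then $\int\Theta\eta\,dx'$ is absolutely continuous on $J$. For every bounded measurable $b:J\to\R^3$ and a.e.\ $t\in J$,
\[
\Big|\frac d{dt}\int\Theta\eta\,dx'-b\cdot\int\Theta\,\mathbf N\,dx'\Big|\lesssim\|\nabla\Theta\|_\infty\int_{E_t}\chi\,|v-b|\,dx.
\]
\end{lemma}
\begin{proof}
Fix $t_1\in J$, and put $h=\eta(y',t_1)$ and $\psi=\Theta(x')\zeta((x_3-h)/(Lr))$. For $t$ near $t_1$, the function $\psi$ is supported in $E_t$ and equals $\Theta$ on $\Gamma_t$. Moreover, $\int\chi\psi\,dx$ differs from $\int\Theta\eta\,dx'$ by a constant. By \eqref{e:K}, which extends to Lipschitz test functions,
\[
\frac d{dt}\int\Theta\eta\,dx'=\int v\cdot\nabla\psi\,dx=\int\chi\,(v-b)\cdot\nabla\psi\,dx+b\cdot\int\Theta\,\mathbf N\,dx'.
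\]
Finally, $|\nabla\psi|\lesssim\|\nabla\Theta\|_\infty$.
\end{proof}

Call a Lipschitz weak solution \emph{$\delta$-small} if it is defined in $B_{20L}\times(-1,0]$, if $\eta(0,0)=0$, and if $\iint(|v|^2+|H|^2)\le\delta^2$. We always assume $0<\delta\le\delta_0(L)$, with $\delta_0$ sufficiently small. Rescaling by $r$ at a point $z_0$ of the surface gives such a solution whenever $(20L)^{7/2}\W(z_0,20Lr)\le\delta^2$.

\begin{lemma}\label{l:still}
A $\delta$-small solution satisfies $|\eta(y',t)-\eta(y',0)|\lesssim\delta^{2/5}$ on $D_4\times(-1,0]$. In particular, $|\eta|\le5L$ there.
\end{lemma}
\begin{proof}
Fix $y'\in D_4$ and move backward from $t=0$. As long as $|\eta(y',t)-\eta(y',0)|\le1$, Lemma \ref{l:kin} applies with $b=0$, $\Theta=k_r(\cdot-y')$ and $r\le1$. By the Cauchy--Schwarz inequality,
\[
|\eta(y',t)-\eta(y',0)|\le2Lr+C\delta r^{-3/2}.
\]
Take $r=\delta^{2/5}$. For small $\delta_0$ the right-hand side is below $\frac12$, and continuity completes the proof.
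\end{proof}

\section{A virial estimate and comparison with equilibria}\label{s:vir}

\begin{lemma}\label{l:vir}
Consider a $\delta$-small solution. Let $\psi,h$ be Lipschitz functions of $x'$ vanishing outside $D_2$. Put $f=\psi\eta+h$ and $\mu(t)=\int F(\nabla\eta)\cdot\nabla k\,dx'$. Then
\[
\Big|\int\xi(t)\Big(\int F(\nabla\eta)\cdot\nabla f\,dx'-\mu(t)\int f\,dx'\Big)dt\Big|\lesssim\big(\|\nabla\psi\|_\infty+\|\nabla h\|_\infty\big)\,\delta.
\]
\end{lemma}
\begin{proof}
We may assume $\|\nabla\psi\|_\infty+\|\nabla h\|_\infty=1$, so that $|f|+|\nabla f|\lesssim1$.

\textbf{Step 1.} We decompose $f$. Put $r_j=2^{-j}$, $f_{-1}=0$, and $f_j=k_{r_j}*f-k\int f$ for $j\ge0$. Then $f_j-f_{j-1}=\dive g_j$, where
\[
g_0(x')=-\int f(y')\,y'\int_0^1k(x'-sy')\,ds\,dy',\qquad g_j=r_j\,G_{r_j}*f\quad(j\ge1).
\]
Here $G(y')=\int_1^2s^{-1}y'k_s(y')\,ds$ and $G_r=r^{-2}G(\cdot/r)$. Indeed, $\dive G=k-k_2$. The functions $g_j$ are supported in $\overline{D_3}$. Since $G$ is odd,
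\begin{equation}\label{e:g}
|\nabla^mg_j|\lesssim r_j^{2-m},\qquad m=0,1,2.
\end{equation}

\textbf{Step 2.} We build the test field. Let $\eta_j=k_{r_j}*\eta$ and $\zeta_j=\zeta((x_3-\eta_j)/(Lr_j))$. We have $|\eta_j-\eta|\le Lr_j$, $|\nabla\eta_j|\le L$ and $|\nabla^2\eta_j|\lesssim r_j^{-1}$. Thus $|\nabla^m\zeta_j|\lesssim r_j^{-m}$ for $m\le2$. Also, $\zeta_j=1$ where $|x_3-\eta|<Lr_j$, and $\zeta_j=0$ near any point with $|x_3-\eta|\ge4Lr_j$. For $J\ge0$ define
\[
\varphi=\sum_{j=0}^J\varphi_j,\qquad \varphi_j=\big(-\partial_3(\zeta_jg_j),\ \dive_{x'}(\zeta_jg_j)\big).
\]
This field is smooth in $x$, divergence free, and compactly supported in $B_{20L}$. It equals $f_Je_3$ near $\Gamma_t$.

Consider a point $(x,t)$ of the fluid at depth $d=\eta(x',t)-x_3$. Let $i$ be the largest index in $\{0,\dots,J\}$ with $d<Lr_i$, and let $i=-1$ if there is none. Near this point,
\begin{equation}\label{e:phi}
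\varphi=f_ie_3+\sum_j\varphi_j,
\end{equation}
where the sum runs over those $j\in\{i+1,i+2\}$ with $j\le J$ and $d<4Lr_j$. By \eqref{e:g}, $|\varphi|+|\nabla\varphi|\lesssim1$ in the fluid, uniformly in $J$.

\textbf{Step 3.} We estimate $\partial_t\varphi$. Let $\mathcal Mv$ be the Hardy--Littlewood maximal function of $v(\cdot,t)$, extended by zero outside $B_{20L}$. Up to terms independent of time, each of $\eta_j,f_j,g_j$ and their spatial derivatives is a sum of expressions $\int\Theta\eta$. If $d<4Lr_j$, Lemma \ref{l:kin} with $b=0$ therefore gives, almost everywhere,
\[
|\partial_t\eta_j|+r_j|\nabla\partial_t\eta_j|+|\partial_tf_j|+r_j^{-1}|\partial_tg_j|+|\nabla\partial_tg_j|\lesssim\mathcal Mv(x,t).
\]
For the convolution terms we used discs of radius at most $2r_j$ around $x'$. For $g_0$ and $\int f$ we used $D_2$. It follows that $r_j|\partial_t\zeta_j|+r_j^2|\nabla\partial_t\zeta_j|\lesssim\mathcal Mv$. Inserting these bounds in \eqref{e:phi} gives $|\partial_t\varphi|\lesssim\mathcal Mv$ in the fluid. By the maximal theorem, $\|\chi\,\partial_t\varphi\|_{L^2_{x,t}}\lesssim\delta$.

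\textbf{Step 4.} For fixed $J$, the fields $\varphi$ and $\nabla\varphi$ are continuous, and $\partial_t\varphi\in L^2$ by Lemma \ref{l:kin}. After mollification in time, we may thus use $\xi\varphi$ in \eqref{e:M}. By \eqref{e:surf},
\[
\Big|\iint\xi\,F(\nabla\eta)\cdot\nabla f_J\Big|=\Big|\iint\big(\xi'v\cdot\varphi+\xi v\cdot\partial_t\varphi+\xi S:\nabla\varphi\big)\Big|\lesssim\delta+\delta^2.
\]
Let $J\to\infty$ and use dominated convergence.
\end{proof}

Choose a smooth function $\Phi$ on $\R^2$ with $C^{-1}I\le D^2\Phi\le CI$ and $\Phi(P)=\sqrt{1+|P|^2}$ for $|P|\le L$. One obtains it by adding a suitable convex function of $|P|$ that vanishes on $[0,L]$. Put $\tilde F=\nabla\Phi$.

\begin{proposition}\label{p:cmc}
For a $\delta$-small solution, there is a function $u$ on $D_1$ such that $\dive\tilde F(\nabla u)$ is constant and
\[
\|u\|_{C^3(D_1)}\lesssim1,\qquad \|\eta(\cdot,0)-u\|_{L^\infty(D_1)}\lesssim\delta^{1/20}.
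\]
\end{proposition}
\begin{proof}
Put $\eta_*=\eta(\cdot,0)$ and $\e=\delta^{2/5}$. Let $u$ minimize $\int_{D_2}\Phi(\nabla u)$ subject to $w=\eta_*-u\in H_0^1(D_2)$ and $\int w=0$. Then $\|u\|_{H^1}\lesssim1$, and there is a constant $\mu_0$ such that
\begin{equation}\label{e:u}
\int\tilde F(\nabla u)\cdot\nabla\phi=\mu_0\int\phi\qquad\text{for all }\phi\in H_0^1(D_2).
\end{equation}
Taking $\phi=k$ gives $|\mu_0|\lesssim1$. The derivatives of $u$ solve a homogeneous uniformly elliptic equation. The De Giorgi--Nash and Schauder estimates \cite{GT} give
\[
\|u\|_{C^3(D_1)}\lesssim1,\qquad |u|+|\nabla u|\lesssim\e^{-1}\quad\text{in }D_{2-\e}.
\]

Let $0\le\psi\le1$ equal one in $D_{2-2\e}$ and zero outside $D_{2-\e}$, with $|\nabla\psi|\lesssim\e^{-1}$. Write $e=\eta-\eta_*$, so that $\eta-u=e+w$. We have $|e|\lesssim\e$ by Lemma \ref{l:still}, and $|\nabla e|\le2L$. On the annulus $A=D_2\setminus D_{2-2\e}$ we have $\|w\|_{L^1(A)}\lesssim\e\|\nabla w\|_{L^1(A)}\lesssim\e^{3/2}$. Consequently, with $f=\psi(\eta-u)$,
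\begin{equation}\label{e:collar}
\|\nabla((1-\psi)e)\|_{L^2(D_2)}+\|\nabla((1-\psi)w)\|_{L^1(D_2)}\lesssim\e^{1/2},\qquad\Big|\int f\Big|\lesssim\e.
\end{equation}
Using \eqref{e:u} with $\phi=w+\psi e$, we get $|\int_{D_2}\tilde F(\nabla u)\cdot\nabla(\eta-u)|\lesssim\e^{1/2}$. Since $\tilde F(\nabla\eta)=F(\nabla\eta)$ is bounded, uniform convexity and \eqref{e:collar} yield
\[
c\|\nabla(\eta-u)\|_{L^2(D_2)}^2\le\int_{D_2}\big(F(\nabla\eta)-\tilde F(\nabla u)\big)\cdot\nabla(\eta-u)\le\int F(\nabla\eta)\cdot\nabla f+C\e^{1/2}.
\]
Apply Lemma \ref{l:vir} with $h=-\psi u$, whose Lipschitz constant is $O(\e^{-2})$. As $|\mu|\lesssim1$ and $\delta\e^{-2}=\e^{1/2}$,
\[
\int\xi(t)\|\nabla(\eta-u)\|^2_{L^2(D_2)}\,dt\lesssim\e^{1/2}.
\]
Choose a time at which $\|\nabla(\eta-u)\|_{L^2}\lesssim\e^{1/4}$. The mean of $\eta-u$ is $O(\e)$, so Poincar\'e's inequality gives $\|\eta_*-u\|_{L^2(D_2)}\lesssim\e^{1/4}$. Since $\eta_*-u$ is Lipschitz in $D_1$, interpolation gives $\|\eta_*-u\|_{L^\infty(D_1)}\lesssim\e^{1/8}=\delta^{1/20}$.
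\end{proof}

\section{Regularity of Lipschitz free boundaries}\label{s:local}

\begin{proof}[Proof of Theorem \ref{t:4}]
\textbf{Step 1.} We obtain a first H\"older exponent. By Proposition \ref{p:cmc} and Taylor's formula for $u$, whenever $\W(z,20Lr)$ is small enough in terms of $L$,
\begin{equation}\label{e:flat}
\mathfrak f(z,\sigma r)\le C(L)\big(\sigma+\sigma^{-1}\W(z,20Lr)^{1/40}\big),\qquad0<\sigma\le1.
\end{equation}
Let $r\to0$ along a sequence realizing $\liminf\W$, and then optimize in $\sigma$. This proves (3) when that lower limit is small. Otherwise (3) follows from $\mathfrak f\le L$.

From now on, constants may also depend on $\Lambda$ and $\gamma$. Under either (1) or (2), $\W(z,r)\lesssim r^{2\gamma_0}$, where $\gamma_0=\min\{\gamma,\frac12\}$. Let $\mathrm P(\beta)$ denote the following statement:
\begin{quote}
For each $a<1$ there are $c,C>0$ such that $\|\nabla\eta(\cdot,t)\|_{C^\beta(D_c(x'))}\le C$ at all surface points $(x,t)\in Q_a$.
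\end{quote}
For $\beta=1$ we use the Lipschitz norm. Taking $\sigma=r^{\gamma_0/40}$ in \eqref{e:flat} gives $\mathfrak f(z,s)\lesssim s^{\beta_0}$ for small $s$, where $\beta_0=\gamma_0/(40+\gamma_0)$. Campanato's characterization of H\"older spaces gives $\mathrm P(\beta_0)$.

\textbf{Step 2.} Assume $\mathrm P(\beta)$ with $0<\beta\le1$. Fix $a<1$ and a surface point $z\in Q_a$, and rescale at $z$ by a small $r$. The rescaled solution is $\delta$-small. By Lemma \ref{l:still} and $\mathrm P(\beta)$ for a larger $a$,
\begin{equation}\label{e:hol}
[\nabla\eta(\cdot,t)]_{C^\beta(D_4)}\lesssim r^\beta,\qquad-1<t\le0.
\end{equation}
There are also a vector $b(t)$ and a matrix $S_0(t)$ such that
\begin{equation}\label{e:b}
|b|\lesssim r^{1/2},\qquad|S_0|\lesssim r,\qquad\iint_{B_{20L}\times(-1,0)}\chi\big(|v-b|+|S-S_0|\big)\lesssim r^\gamma.
\end{equation}
In case (1), take $b=0$ and $S_0=0$. In case (2), let $b$ be the average of $v$ over the fluid in the ball. Let $S_0$ be the average of $S$ if $\alpha>\frac12$, and zero otherwise.

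Put $\omega=r^{\beta+1/2}+r^\gamma$. If $\Theta\in C_c^\infty(D_1)$ has mean zero, then $|\int\Theta\,\mathbf N|\lesssim r^\beta\|\Theta\|_\infty$ by \eqref{e:hol}. Lemma \ref{l:kin} and \eqref{e:b} give
\begin{equation}\label{e:time}
\Big|\int\Theta\,\big(\eta(\cdot,t)-\eta(\cdot,0)\big)\Big|\lesssim\omega\|\nabla\Theta\|_\infty.
\end{equation}
Let $P_0=\nabla\eta(0,0)$ and $A=DF(P_0)$. This matrix is uniformly positive definite and does not depend on $r$. Taking $\Theta=\partial_ik$ in \eqref{e:time}, we find $|\nabla\eta-P_0|\lesssim r^\beta+r^\gamma$ on $D_1\times(-1,0]$. Hence
\begin{equation}\label{e:lin}
F(\nabla\eta)=F(P_0)+A(\nabla\eta-P_0)+O(r^{2\beta}+r^{2\gamma}).
\end{equation}

\textbf{Step 3.} Let $\Psi\in C_c^\infty(D_1)$ with $\|\Psi\|_{C^5}\le1$. Put $Z(x_3)=\zeta(x_3/(3L))$ and $\varphi=(-Z'\nabla\Psi,Z\Delta\Psi)$. This field is divergence free and equals $\Delta\Psi\,e_3$ near the surface. Since $\Delta\Psi$ is orthogonal to affine functions, \eqref{e:hol} gives
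\[
\int\chi\varphi\,dx=e_3\int\eta\,\Delta\Psi\,dx'=O(r^\beta),\qquad\int\chi\,\partial_j\varphi\,dx=e_3\int\mathbf N_j\,\Delta\Psi\,dx'=O(r^\beta).
\]
Use $\xi\varphi$ in \eqref{e:M}, and write $v=\chi b+\chi(v-b)$ and $S=\chi S_0+\chi(S-S_0)$. By \eqref{e:surf} and \eqref{e:b},
\[
\Big|\iint\xi\,F(\nabla\eta)\cdot\nabla\Delta\Psi\Big|\lesssim\omega.
\]
Insert \eqref{e:lin}, integrate by parts, and apply \eqref{e:time} with $\Theta=(A:\nabla^2)\Delta\Psi$. In the original variables, with $z=(x,t)$, the result is
\[
\Big|\int\eta(x'+ry',t)\,(A:\nabla^2)\Delta\Psi(y')\,dy'\Big|\lesssim r^{1+\beta'},\qquad\beta'=\min\{2\beta,\ \beta+\tfrac12,\ \gamma\}.
\]
Lemma \ref{l:means} now gives $\mathrm P(\beta'')$ for every positive non-integer $\beta''\le\beta'$.

\textbf{Step 4.} If $\gamma<1$, finitely many repetitions lead from $\mathrm P(\beta_0)$ to $\mathrm P(\gamma)$. If $1<\gamma\le\frac32$, they lead to $\mathrm P(\frac34)$ and then to $\mathrm P(\min\{\frac54,\gamma\})$. This implies $\mathrm P(1)$, and one more repetition gives $\mathrm P(\gamma)$.
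\end{proof}

\section{Blow-up limits}\label{s:lim}
We use the following elementary fact.
\begin{quote}
(G) If $\rho(x)\ge r$, then in $B_{r/2}(x)$ the set $\Omega$ is the region below a graph over the tangent plane at $x$. This graph is defined on $D_{r/2}$ and has slope at most $\frac19$.
\end{quote}
Indeed, the local graph through $x$ can be continued along rays, because the slope bound keeps it inside $B_r(x)$. There is no other sheet, because a chord of $B_r(x)$ in the direction $\nu(x)$ leaves $\Omega$ at each crossing of $\Gamma$.

\begin{lemma}\label{l:graph}
There is an absolute constant $\delta_1>0$ with the following property. Consider a classical solution on an interval $J$, and let $t_0\in J$ and $x_0\in\Gamma_{t_0}$. Suppose that
\[
\rho(x,t)\ge1\quad\text{for }x\in\Gamma_t\cap B_1(x_0),\ t\in J,\qquad\int_J\int_{B_1(x_0)}|v|\le\delta_1.
\]
Then, in coordinates with $x_0=0$ and $\nu(x_0,t_0)=e_3$, it is a Lipschitz weak solution in $B_{1/8}\times J$ with $L=1$.
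\end{lemma}
\begin{proof}
Let $\epsilon=10^{-3}$. Test \eqref{e:K} with a bump function. For small $\delta_1$, we see that no ball of radius $\epsilon$ in $B_1$ can lie inside the fluid at one time of $J$ and outside it at another.

By (G), at time $t_0$ the ball $B_\epsilon(-2\epsilon e_3)$ is inside the fluid and $B_\epsilon(2\epsilon e_3)$ is outside. Hence for each $t\in J$ there is $y\in\Gamma_t\cap B_{3\epsilon}$. Let $n=\nu(y,t)$, and suppose that $|n-e_3|\ge\frac12$. The unit vector $e=(n-e_3)/|n-e_3|$ then satisfies $e\cdot n\ge\frac14$ and $e\cdot e_3\le-\frac14$. By (G), the ball $B_\epsilon(e/8)$ is inside the fluid at time $t_0$ and outside at time $t$, which is impossible.

Therefore $|\nu-e_3|<\frac35$ on $\Gamma_t\cap B_1(y)$. The argument for (G) gives a single graph over $\overline{D_{1/8}}$ with slope below one, and it depends continuously on $t$. Extend it to $\R^2$ by composing with the nearest-point projection onto this disc.
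\end{proof}

We say that $\Omega^n\to\Omega$ in $C^1_{\rm loc}$ if the indicator functions converge in $L^1_{\rm loc}$, the boundaries converge locally in Hausdorff distance, and near each point of $\partial\Omega$ they are single graphs converging in $C^1$. The genus of a surface is the supremum of the total genera of its compact subsurfaces.

Several properties pass to such limits. Lower bounds on $\rho$ do so by definition. Bounds on $\K$ and the cone condition do so by applying the Arzel\`a--Ascoli theorem to the relevant curves. Upper bounds on the genus do so because each compact subsurface of $\partial\Omega$ embeds in $\partial\Omega^n$ for large $n$. Note also that if $\rho(x)<\infty$, there is $y\in\Gamma$ with
\begin{equation}\label{e:wit}
|y-x|=\rho(x),\qquad|\nu(y)-\nu(x)|\ge\tfrac1{10}.
\end{equation}
Thus a limit of sets with $0\in\partial\Omega^n$ and $\rho(0)=1$ is not a half-space.

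\begin{lemma}\label{l:comp}
Let $(v^n,H^n,\Omega^n_t)$ be classical solutions on $[-1,0]$ with $0\in\Gamma_0^n$. Let $0<\gamma\le\frac12$, $0<\theta\le1$, $\Lambda_n\to0$ and $R_n\to\infty$. Suppose that $\W\le\Lambda_n^2r^{2\gamma}$ on all cylinders $Q_r(z)\subset\R^3\times(-1,0]$, and that $\rho(x,t)\ge\theta$ for all $t$ and all $x\in\Gamma^n_t\cap B_{R_n}$. Then a subsequence of $\Omega_0^n$ converges in $C^1_{\rm loc}$. The boundary of the limit is smooth, properly embedded, and of locally constant mean curvature.
\end{lemma}
\begin{proof}
Rescale by $\theta$ at any point of $\Gamma_0^n\cap B_{R_n/2}$. For large $n$, Lemma \ref{l:graph} and Theorem \ref{t:4}(1) represent $\Gamma_0^n$, in a ball of fixed size, as a single graph with bounded $C^{1+\gamma}$ norm. A diagonal argument gives the convergence.

In a smaller ball of fixed size, Proposition \ref{p:cmc} applies with $\delta\to0$. Each limiting graph thus solves $\dive\tilde F(\nabla\eta)=\mathrm{const}$. Its slope is at most one, so $\tilde F(\nabla\eta)=F(\nabla\eta)$. Smoothness follows from elliptic regularity.
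\end{proof}

\begin{proposition}\label{p:liou}
Let $\Gamma=\partial\Omega$ be a nonempty, smooth, properly embedded surface of finite genus. Then $\Omega$ is a half-space in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is minimal and $\K(\Gamma)<\infty$.
\item $\Gamma$ has locally constant mean curvature, and $\Omega$ satisfies a $(\theta,\infty)$ cone condition.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} We show that $\Gamma$ is connected and minimal. This is clear in case (1). In case (2), let $\Sigma$ be a component of $\Gamma$ with mean curvature $\kappa$. It separates $\R^3$, and by the cone condition both sides contain balls of any radius $R$. Translate such a ball on each side until it first touches $\Sigma$. Comparison of curvatures gives $|\kappa|\le2/R$, so $\kappa=0$. If $\Gamma$ were disconnected, it would consist of parallel planes by Lemma \ref{l:min}(2). The slab between two adjacent planes would violate the cone condition.

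\textbf{Step 2.} Suppose that the genus is zero. By Lemma \ref{l:min}(1), we have three surfaces to exclude.

On the helicoid $(s\cos\phi,s\sin\phi,\phi)$, the points $(R,0,0)$ and $(R,0,2\pi)$ have intrinsic distance at least $R$. Moreover, every point of $\R^3$ lies within a bounded distance of the helicoid.

On the catenoid $|x'|=\cosh x_3$, the points $(\cosh s,0,\pm s)$ have intrinsic distance at least $2(\cosh s-1)$. Moreover, $\dist(x,\Gamma)\le C\log(2+|x|)$ in the region $|x'|>\cosh x_3$.

A Riemann example is invariant under a non-horizontal translation $\tau$ and has an end $E$ asymptotic to a horizontal plane. For $x$ far out on $E$, every path from $x$ to $x+\tau$ must reach the compact curve $\partial E$. Moreover, every point of $\R^3$ lies within a bounded distance of a translate $E+j\tau$, $j\in\mathbb Z$.

In each case, the first observation contradicts (1) and the second contradicts (2). Hence $\Gamma$ is a plane.

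\textbf{Step 3.} For finite genus, we claim that $\rho(x)\ge c|x|$ for all large $x\in\Gamma$. Otherwise there are $x_n\to\infty$ with $\rho(x_n)/|x_n|\to0$. Put $d_n(x)=\frac12|x_n|-|x-x_n|$. Choose $y_n\in\Gamma$ at which $d_n/\rho$ attains at least half of its supremum, and let $\rho_n=\rho(y_n)$. Then $d_n(y_n)/\rho_n\to\infty$, and $\rho\ge\rho_n/4$ on $\Gamma\cap B_{d_n(y_n)/2}(y_n)$.

By (G) and interior estimates for minimal graphs, a subsequence of $(\Omega-y_n)/\rho_n$ converges smoothly. The limit satisfies (1) or (2), and by \eqref{e:wit} it is not a half-space. Its boundary has genus zero, since $\Gamma$ has genus zero outside a compact set. This contradicts Step 2 and proves the claim.

The claim and (G) give $|\Gamma\cap B_R|\le CR^2$ for large $R$. They also show that $\Gamma/R$ converges, along a sequence $R\to\infty$, smoothly and with multiplicity one in $\R^3\setminus\{0\}$. By Lemma \ref{l:min}(3), the limit is a cone. Its link is a nonempty disjoint union of great circles, hence a single one. The density of $\Gamma$ at infinity is therefore one, and $\Gamma$ is a plane.
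\end{proof}

\section{Estimates for the pressure}\label{s:p}
We fix a small absolute constant $a\le\frac1{100}$, specified in the proof below. Let $\Theta\ge0$ be a smooth radial function supported in $B_a\subset\R^3$ with integral one, and put $\vartheta(x')=\int\Theta(x',s)\,ds$. If $\rho(x,t)\ge r$, let $\eta$ be the graph in (G) and define
\begin{equation}\label{e:h}
\mathfrak h_r(x,t)=r^{-2}\int\kappa\,\vartheta(y'/r)\,dy'=r^{-3}\int F(\nabla\eta)\cdot(\nabla\vartheta)(y'/r)\,dy'.
\end{equation}
This is an average of the boundary pressure at scale $r$. The second expression shows that it is continuous under $C^1$ convergence.

\begin{proposition}\label{p:har}
There are absolute constants $c_0,C_0>0$ with the following property. Let a classical solution satisfy $|v|+|H|\le M$ for $t\in[t_0-r/M,t_0]$. Let $x,y\in\Gamma_{t_0}$ be joined in $\Gamma_{t_0}$ by a path of length at most $l$, where $r\le l\le c_0M^{-2}$. Suppose that, at all these times, $\rho\ge r$ at every boundary point within distance $r$ of the path. Then
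\[
|\mathfrak h_r(x,t_0)-\mathfrak h_r(y,t_0)|\le C_0\,(M^2l)^{1/4}\,r^{-1}.
\]
\end{proposition}
\begin{proof}
The quantity $M^2l$ is invariant under \eqref{e:scale}, so we may take $r=1$ and $t_0=0$. Then $M^2\le c_0$. Put $\sigma=(M^2l)^{3/4}$ and $I=(-\sigma/M,0)$. Choose $0\le\xi_I\in C_c^\infty(I)$ with $\int\xi_I=1$ and $\int|\xi_I'|\lesssim M/\sigma$. During $I$, the surface stays within distance $\sigma$ of $\Gamma_0$.

\textbf{Step 1.} We control the geometry. For small $c_0$, Lemma \ref{l:graph} applies at each point of the path with $J=[-\sigma/M-1,0]$, because $\int_J\int_{B_1}|v|\lesssim\sigma+M$. Theorem \ref{t:4}(1) with $\gamma=\frac12$ then bounds $\eta(\cdot,t)$ in $C^{3/2}(D_a)$ for $t\in\bar I$, provided that $a$ is a small enough absolute constant. We fix this $a$ and decrease $c_0$ so that $\sigma\le a/10$. Since $|\partial_t\eta|\le2M$, interpolation gives
\begin{equation}\label{e:tilt}
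\|\nabla\eta(\cdot,t)-\nabla\eta(\cdot,0)\|_{L^\infty(D_a)}\lesssim\sigma^{1/3},\qquad t\in I.
\end{equation}

\textbf{Step 2.} We estimate the interior pressure. If $z\in\Omega_0$ and $\dist(z,\Gamma_0)>2a$, then $B_a(z)$ stays in the fluid during $I$. For such $z$, put
\[
\Pi(z)=\iint\xi_I(t)\,\Theta(w-z)\,p(w,t)\,dw\,dt.
\]
Since $\nabla p=-\partial_tv-\dive S$, integration by parts gives $|\nabla\Pi|\lesssim M^2/\sigma$.

For a point $w$ of the path, let $z_w=w-3a\nu(w,0)$. By (G), $\dist(z_w,\Gamma_0)>2.9a$. Divide the path into $O(l)$ arcs of length at most $a/10$. The points $z_w$ associated with the two ends of an arc are less than $a/2$ apart, so the segment between them lies in the domain of $\Pi$. Summing over the arcs,
\begin{equation}\label{e:Pi}
|\Pi(z_x)-\Pi(z_y)|\lesssim M^2l/\sigma.
\end{equation}

\textbf{Step 3.} We pass to the boundary. In the coordinates at $x$, define
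\[
\varphi(w)=e_3\int_{-\infty}^{w_3}\Theta(w',s+3a)\,ds,
\]
and cut this field off smoothly in the region $a<w_3<2a$, where its support does not meet the fluid. Then $\dive\varphi=\Theta(\cdot-z_x)$ in the fluid, and $\varphi=\vartheta e_3$ on the surface. Multiply the momentum equation by $\xi_I\varphi$ and integrate. This gives
\[
\iint\xi_I\,F(\nabla\eta)\cdot\nabla\vartheta-\Pi(z_x)=\iint\big(\xi_I'\,v\cdot\varphi+\xi_I\,S:\nabla\varphi\big)=O(M^2/\sigma).
\]
By \eqref{e:tilt}, $|\mathfrak h_1(x,0)-\Pi(z_x)|\lesssim\sigma^{1/3}+M^2/\sigma$. The same holds at $y$. Adding \eqref{e:Pi} gives the bound $\sigma^{1/3}+M^2l/\sigma=2(M^2l)^{1/4}$.
\end{proof}

\section{Proving the main theorems}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $|v|+|H|\le M$ and $\K(\Gamma_t)\le K$, with $M,K\ge1$. Let $g$ be the genus of $\Gamma_t$. The main point is to show that
\begin{equation}\label{e:goal}
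\inf_{0\le t<T}\rho(\Omega_t)>0.
\end{equation}
Suppose that this fails.

\textbf{Step 1.} We choose the constants. Let $\mathcal F$ be the class of open sets whose boundary $\Gamma\ni0$ is smooth and properly embedded, has constant mean curvature and genus at most $g$, and satisfies
\[
\K(\Gamma)\le K,\qquad\rho\ge\tfrac12,\qquad|\nu(y)-\nu(0)|\ge\tfrac1{10}\ \text{ for some }y\in\Gamma\cap\overline{B_1}.
\]
There is $h_0\in(0,1]$ such that $|\kappa|\ge h_0$ for every member of $\mathcal F$. Otherwise (G) and interior estimates would produce a minimal member, contrary to Proposition \ref{p:liou}(1).

Choose $N$ with $e^N>16/h_0$, and put $\theta=\frac12e^{-20NK^3}$. Then choose $\ell\in(0,MT)$ so small that
\begin{equation}\label{e:ell}
10K^2M^2\ell\le c_0,\qquad C_0\,(10K^2M^2\ell)^{1/4}\,\theta^{-1}\le h_0/2.
\end{equation}
Put $t_*=T-\ell/M$. The flow $X_t:\overline{\Omega_{t_*}}\to\overline{\Omega_t}$ preserves volume and maps $\Gamma_{t_*}$ onto $\Gamma_t$. For $t_*\le t<T$, it moves each point by less than $\ell$.

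\textbf{Step 2.} We select the points. Let $x_*$ maximize the first coordinate on $\Gamma_{t_*}$. The function $D=\ell^{-1}d_{\Gamma_{t_*}}(\cdot,x_*)$ is $(K/\ell)$-Lipschitz for the Euclidean distance. Extend it to $\R^3$ with the same constant.

The function $e^{-ND(x)}/\rho(x,t)$, defined for $x\in\Gamma_t$, is bounded on compact subintervals of $[t_*,T)$ but not on the whole interval. We can therefore choose $t_n\to T$ and $x_n\in\Gamma_{t_n}$ at which it attains at least half of its supremum over $[t_*,t_n]$, with $\rho_n=\rho(x_n,t_n)\to0$. Thus
\begin{equation}\label{e:pick}
\rho(x,t)\ge\tfrac12\,\rho_n\,e^{N(D(x_n)-D(x))},\qquad x\in\Gamma_t,\quad t_*\le t\le t_n.
\end{equation}
In particular, $\rho\ge\theta\rho_n$ in $B_{20K^2\ell}(x_n)$ at these times.

\textbf{Step 3.} We compare blow-up limits. Take any points $y_n\in\Gamma_{t_n}\cap B_{10K\ell}(x_n)$, and rescale by $\rho_n$ at $(y_n,t_n)$. The rescaled fields are bounded by $M\rho_n^{1/2}$. By Lemma \ref{l:comp}, a subsequence converges to a limit whose boundary has arc-chord constant at most $K$. That boundary is connected, so its mean curvature is a constant $\kappa[y_n]$. By \eqref{e:h},
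\[
\kappa[y_n]=\lim_{n\to\infty}\rho_n\,\mathfrak h_{\theta\rho_n}(y_n,t_n).
\]
For $y_n=x_n$, the limit belongs to $\mathcal F$ by \eqref{e:pick} and \eqref{e:wit}. We fix a subsequence for this limit, so that $|\kappa[x_n]|\ge h_0$.

For large $n$, Proposition \ref{p:har} applies to $x_n$ and $y_n$ with $r=\theta\rho_n$ and $l=10K^2\ell$. By \eqref{e:ell}, $|\kappa[y_n]-\kappa[x_n]|\le h_0/2$. Hence, for every choice of $y_n$,
\begin{equation}\label{e:sign}
|\kappa[y_n]|\ge h_0/2,\quad\text{and $\kappa[y_n]$ has the sign of $\kappa[x_n]$.}
\end{equation}

\textbf{Step 4.} Suppose that $|x_n-x_*|>(2K+2)\ell$ along a subsequence. Write $x_n=X_{t_n}(\tilde x_n)$. Starting from $\tilde x_n$, follow a shortest path in $\Gamma_{t_*}$ toward $x_*$ for a length $(2K+1)\ell$. Call the endpoint $\tilde y_n$, and put $y_n=X_{t_n}(\tilde y_n)$. Then $|y_n-x_n|\le(2K+3)\ell$ and
\[
D(y_n)\le D(\tilde y_n)+K=D(\tilde x_n)-K-1\le D(x_n)-1.
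\]
By \eqref{e:pick}, $\rho(y_n,t_n)\ge\frac12e^N\rho_n$. The limit at $y_n$ therefore contains a graph over a disc of radius $e^N/4$. Integrate $\kappa=-\dive F(\nabla\eta)$ over that disc and use $|F|\le1$. We obtain $|\kappa[y_n]|\le8e^{-N}<h_0/2$, contrary to \eqref{e:sign}.

\textbf{Step 5.} It remains to treat the case $|x_n-x_*|\le(2K+2)\ell$ for all large $n$. Fix $R>4/h_0$. The point $z^-=x_*+2\ell e_1$ is outside $\Omega_{t_n}$, at distance at least $\ell$ from it.

Next, $|\Omega_{t_n}\cap B_{2\ell}(x_*)|\ge|\Omega_{t_*}\cap B_\ell(x_*)|>0$. Conservation of energy bounds the area of $\Gamma_{t_n}$. By (G), a maximal $\theta\rho_n$-separated subset of $\Gamma_{t_n}\cap B_{3\ell}(x_*)$ thus has $O(\rho_n^{-2})$ elements. So the points of $B_{2\ell}(x_*)$ within distance $R\rho_n$ of $\Gamma_{t_n}$ fill a volume $O(\rho_n)$. For large $n$, there is consequently a point $z_n^+\in\Omega_{t_n}\cap B_{2\ell}(x_*)$ with $\dist(z_n^+,\Gamma_{t_n})\ge R\rho_n$.

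Let $y_n^+$ and $y_n^-$ be points of $\Gamma_{t_n}$ nearest to $z_n^+$ and $z^-$. Since $X_{t_n}(x_*)\in B_\ell(x_*)$, we have $|y_n^\pm-x_*|\le5\ell$. Hence $y_n^\pm\in B_{10K\ell}(x_n)$. The limit at $y_n^+$ is touched at the origin by an interior ball of radius $R$. The limit at $y_n^-$ is touched there by an exterior ball of radius $R$. Therefore
\[
\kappa[y_n^+]\le2/R<h_0/2,\qquad\kappa[y_n^-]\ge-2/R>-h_0/2.
\]
One of these inequalities contradicts \eqref{e:sign}. This proves \eqref{e:goal}.

\textbf{Step 6.} Choose $r<\min\{\inf_t\rho(\Omega_t),(T/2)^{2/3}\}$ with $Mr^{1/2}$ small. After rescaling by $r$, Lemma \ref{l:graph} applies with $J=[-1,0]$ at every boundary point with $t\ge T/2$. Parts (1) and (2) of Theorem \ref{t:4} give the uniform bounds. Since $|v|\le M$, the surfaces converge in Hausdorff distance as $t\to T$. The uniform representation by single graphs upgrades this to $C^1$ convergence to an embedded $C^{3/2}$ surface.
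\end{proof}

\begin{proof}[Proof of Corollary \ref{c:2}]
If neither (1) nor (2) occurs, the surface is uniformly $C^{3/2}$ by Theorem \ref{t:1}(1). A curvature bound would then give a positive lower bound for $\mathcal R(\Omega_t)$. So the curvature is unbounded, and Theorem \ref{t:1}(2) with $\alpha=\frac12+\e$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Suppose that the first estimate fails for some $\theta,g,\gamma$. Then there is a sequence of solutions, with parameters $r_{0,n}$, $M_n$ and functions $d_n$, and a sequence of times $s_n$, such that $d_n(s_n)/\rho(\Omega^n_{s_n})\to\infty$. Choose $(x_n,t_n)$ at which $d_n(t)/\rho(x,t)$ attains at least half of its supremum over $0<t\le s_n$. Put $\rho_n=\rho(x_n,t_n)$. Then
\[
d_n(t_n)/\rho_n\to\infty,\qquad\rho(\Omega^n_t)\ge\rho_n/4\quad\text{for }t_n/2\le t\le t_n.
\]
Rescale by $\rho_n$ at $(x_n,t_n)$. We have $t_n\rho_n^{-3/2}\to\infty$, $r_{0,n}/\rho_n\to\infty$ and $M_n\rho_n^\gamma\to0$. By \eqref{e:gamma}, Lemma \ref{l:comp} applies. The limit has genus at most $g$ and satisfies the $(\theta,\infty)$ cone condition. By \eqref{e:wit} it is not a half-space, which contradicts Proposition \ref{p:liou}(2).

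For the second estimate, rescale at $(x,t)$ by a small fixed multiple of $d(t)$. The first estimate allows us to apply Lemma \ref{l:graph} and Theorem \ref{t:4}(1). This gives the claim when $|x-y|\le c\,d(t)$, and it is trivial otherwise.
\end{proof}

\section{Further discussions}\label{s:disc}

\subsection{Necks}
Consider a surface of revolution. Two of its points can be joined by an arc of the smaller of their two parallels, followed by an arc of a meridian. Hence $\K$ is controlled by the arc-chord constant of the meridian curve. At a neck of radius $a$ we have $\rho\le2a$.

Theorem \ref{t:1} therefore applies to the dumbbell discussed in \cite{HY}. If its meridian keeps a bounded arc-chord constant, the neck cannot close unless $v$ or $H$ becomes unbounded. The same holds for the closing of the hole of a solid torus. Under the cone condition, Theorem \ref{t:3} applied up to time $t$ also gives a rate, once $\rho(\Omega_t)$ is small:
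\[
\sup_{s\le t}\|(v,H)\|_{L^\infty(\Omega_s)}\ge c\,\rho(\Omega_t)^{-1/2}.
\]
This agrees with the scalings $\rho\sim(T-t)^{2/3}$ and $|v|\sim(T-t)^{-1/3}$ in \cite{DHL,CCGGP}.

\subsection{Optimality of the exponents}
Crapper's waves \cite{Cr} are exact solutions with $H=0$, independent of $x_2$. In the frame of the wave, the fluid is the image of $\{\operatorname{Im}w<0\}$ under
\[
w\mapsto x_1+ix_3=w-\frac{4i}\lambda\,\frac{Ae^{-i\lambda w}}{1+Ae^{-i\lambda w}},
\]
and the complex potential is $cw$, where $c^2=\lambda(1-A^2)/(1+A^2)$. Let $A$ be small, and pass to the frame in which the deep fluid is at rest. Then
\[
|v|\lesssim A\lambda^{1/2},\qquad|\nabla v|\lesssim A\lambda^{3/2},\qquad|\nabla\eta|\lesssim A.
\]
The surface has period $2\pi/\lambda$ and amplitude comparable to $A/\lambda$. Take $A=\lambda^{-1/2-\alpha}$ with $0\le\alpha\le1$, and let $\lambda\to\infty$. The velocities are bounded in $C^{0,\alpha}$. However, on any fixed disc $\|\eta\|_{C^s}\gtrsim\lambda^{s-3/2-\alpha}$ for $s>1$, and the maximal curvature is comparable to $\lambda^{1/2-\alpha}$.

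Thus the gain of $3/2$ derivatives in Theorem \ref{t:4} cannot be improved, even for bounded velocities. No local curvature estimate holds for $\alpha<\frac12$.

The condition in Theorem \ref{t:3} is exactly the subcritical range for \eqref{e:scale}. At the corner formed by the solutions of \cite{CCGGP}, extended trivially in $x_2$, the quantity $\W(z_0,r)$ is a positive constant independent of $r$. So boundedness of $\W(z_0,r)$ does not prevent a corner at $z_0$, and Theorem \ref{t:4}(3) has the correct order in $r$.

These examples concern the local estimates. We do not know whether case (3) of Corollary \ref{c:2} occurs for smooth data, or whether \eqref{e:ass} can be relaxed to the integrability condition of Theorem \ref{t:3} without assuming the cone condition.

\appendix
\section{Some auxiliary results}

\begin{lemma}\label{l:means}
Let $s>0$ be a non-integer, and let $f$ be bounded and continuous on $D_{2c}$. Suppose that for each $x\in D_c$ there is a symmetric matrix $A$, with eigenvalues in $[\Lambda^{-1},\Lambda]$, such that
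\[
\Big|\int f(x+ry)\,(A:\nabla^2)\Delta\Psi(y)\,dy\Big|\le Nr^s\|\Psi\|_{C^5}
\]
for all $0<r\le c$ and $\Psi\in C_c^\infty(D_1)$. Then $\|f\|_{C^s(D_c)}\le C(s,c,\Lambda)(N+\|f\|_\infty)$.
\end{lemma}
\begin{proof}
Normalize $N+\|f\|_\infty=1$ and extend $f$ by zero. Let $f=\sum_{j\ge0}f_j$ be its Littlewood--Paley decomposition. All derivatives of $f_0$ are bounded. For $j\ge1$, $r=2^{-j}$ and a multi-index $\iota$,
\[
\partial^\iota f_j(x)=r^{-|\iota|}\int f(x+ry)K^\iota(y)\,dy,
\]
where the Fourier transform of $K^\iota$ is smooth and supported in an annulus. Hence $K^\iota=(A:\nabla^2)\Delta\Psi$, where $\Psi$ is a Schwartz function whose seminorms are bounded uniformly in $A$.

A dyadic partition of unity gives $\Psi=\sum_{m\ge0}\Psi_m(2^{-m}\cdot)$, with $\Psi_m\in C_c^\infty(D_1)$ and $\|\Psi_m\|_{C^5}\lesssim2^{-m(s+1)}$. The contribution of the $m$-th term to the integral is
\[
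2^{-2m}\int f(x+2^mry)\,(A:\nabla^2)\Delta\Psi_m(y)\,dy=O\big((2^mr)^s\,2^{-m(s+1)}\big).
\]
Here we used the hypothesis if $2^mr\le c$, and the bound on $f$ otherwise. Summing in $m$ gives $|\partial^\iota f_j|\lesssim2^{j(|\iota|-s)}$ on $D_c$. Since $s$ is not an integer, summation in $j$ gives the $C^s$ bound.
\end{proof}

\begin{lemma}\label{l:min}
The following facts hold for minimal surfaces in $\R^3$.
\begin{enumerate}
\item {\rm\cite[Theorem 1.2]{MPR}} Up to scaling and rigid motion, a connected, properly embedded minimal surface of genus zero is a plane, a helicoid, a catenoid or a Riemann minimal example.
\item {\rm\cite{HM}} Two disjoint, connected, properly immersed minimal surfaces are parallel planes.
\item {\rm\cite{Si}} If $\Gamma$ is properly embedded and $x\in\Gamma$, then $|\Gamma\cap B_R(x)|/(\pi R^2)$ is nondecreasing in $R$. If its limit at infinity is finite, every varifold limit of $\Gamma/R$ as $R\to\infty$ is a stationary cone with that density. If the limit is one, $\Gamma$ is a plane.
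\end{enumerate}
\end{lemma}

\end{document}
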